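\documentclass[a4paper,10pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SU}{SU}

\title[Flexibility in nearly K\"ahler six-manifolds]{Flexibility results for totally real surfaces and Lagrangian submanifolds of nearly K\"ahler six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Closed totally real surfaces in an arbitrary strict nearly K\"ahler six-manifold are classified up to isotopy, with no assumption on their geometry. They satisfy the parametric $h$-principle, and every homotopy class of maps contains exactly one isotopy class of totally real embeddings. For oriented surfaces in nearly K\"ahler $\CP^3$ the invariants are the genus and the degree, and all values occur. Lagrangian submanifolds are minimal and real analytic, but on open three-manifolds they too satisfy the parametric $h$-principle, together with Runge approximation. In particular, every open orientable three-manifold admits an injective Lagrangian immersion into every strict nearly K\"ahler six-manifold.
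\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

An almost Hermitian manifold $(M,g,J)$ is \emph{nearly K\"ahler} when $\nabla J$ is skew-symmetric. Since the work of Gray \cite{Gray}, the strict (non-K\"ahler) examples of dimension six have received most attention. They are Einstein, they are among the building blocks in Nagy's decomposition \cite{Nagy}, and their cones carry torsion-free $G_2$-structures. Butruille \cite{But} showed that the simply connected homogeneous ones are $\sphere{6}$, $\sphere{3}\times\sphere{3}$, $\CP^3$ and the flag manifold. Foscolo and Haskins \cite{FH} found compact inhomogeneous ones.

A submanifold is \emph{totally real} if the fundamental two-form $\omega$ vanishes on it, and \emph{Lagrangian} if in addition it has dimension three. Lagrangian submanifolds are orientable, minimal and real analytic \cite{Eji,SS,LS}, and the cones over them are coassociative. Examples have been obtained mainly from symmetry or from families of circles over a surface: see \cite{Lot} for $\sphere{6}$, \cite{BMVV} for $\sphere{3}\times\sphere{3}$ and \cite{Asl,LV,Sto} for $\CP^3$. These constructions allow only very special topologies.

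Totally real surfaces are the Cauchy data of Lagrangian submanifolds, since a real analytic one extends locally to a unique Lagrangian \cite{HL,Lot}. The minimal ones in $\sphere{6}$ were studied by Bolton, Vrancken and Woodward \cite{BVW}. Liefsoens, Ma and Vrancken \cite{LMV} began the study in $\CP^3$ and classified, among others, the extrinsically homogeneous, the totally umbilical and the Codazzi surfaces. Apart from one projective line, their examples are also totally real for the K\"ahler structure, so the closed oriented ones have degree zero.

In this paper we drop all additional assumptions. We ask which totally real surfaces and Lagrangian submanifolds exist, and when two of them can be deformed into each other. The answers hold in every strict nearly K\"ahler six-manifold $M$. Theorem~\ref{thm:surfaces} states that totally real immersions of a closed surface satisfy the parametric $h$-principle. Consequently, every continuous map of a closed surface to $M$ is a uniform limit of totally real embeddings, and homotopic totally real embeddings are isotopic through such embeddings. Theorem~\ref{thm:lag} states that Lagrangian immersions of any open oriented three-manifold satisfy the parametric $h$-principle and a Runge theorem. Thus every open orientable three-manifold is an injectively immersed Lagrangian submanifold of $M$, in every homotopy class of maps. Every closed orientable three-manifold with a ball removed is an embedded one.

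The symplectic model is the $h$-principle of Gromov and Lees for isotropic immersions \cite{Gro,Lee,EM}. It has a cohomological obstruction, and its proof uses $d\omega=0$ and the flexibility of Lagrangian submanifolds. Neither is available here. We use $d\omega\neq0$ instead. Along the characteristic curves of a thin tube, the form $\omega$ rotates, and this turns the equation $f^*\omega=0$ into an open and ample relation in four dimensions. For Lagrangians we then attach handles and correct by elliptic theory. That scheme follows the soft Oka principle of Forstneri\v c and Slapar \cite{FS}. The closest results that we know of are the Runge theorem and the parametric $h$-principle for minimal surfaces in $\R^n$ \cite{AL,FL}, which rest on the Weierstrass representation, and the bridge principle of Dimler and Gaia \cite{DG} for special Lagrangians with boundary in $\mathbb{C}^n$. We make no claim of completeness for our Lagrangians, and the method does not produce closed ones, see Remark~\ref{rem:closed}.

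Section~\ref{sec:description} contains the linear algebra, and Section~\ref{sec:gromov} recalls two theorems of Gromov. Totally real surfaces are classified in Section~\ref{sec:surfaces}. In Section~\ref{sec:thickening} we thicken them to Lagrangians, and Section~\ref{sec:lag} treats open three-manifolds.

%%%%%%%%%%%%%%%%%%%%%%
\section{Description of the formal immersions}\label{sec:description}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{The nearly K\"ahler structure}

Throughout, $(M,g,J)$ is a connected strict nearly K\"ahler six-manifold. It need not be complete. Put $G=\nabla J$. After scaling the metric, we have \cite{Gray}
\begin{equation}\label{eq:G}
G(X,JY)=-JG(X,Y),\qquad |G(X,Y)|^2=|X|^2|Y|^2-g(X,Y)^2-g(X,JY)^2 .
\end{equation}
The tensors
\[
\omega(X,Y)=g(JX,Y),\quad \psi(X,Y,Z)=g(G(X,Y),Z),\quad \chi(X,Y,Z)=g(JG(X,Y),Z)
\]
are alternating, and
\begin{equation}\label{eq:domega}
d\omega=3\psi .
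\end{equation}
So $\psi$ vanishes on Lagrangian submanifolds. If a map $f$ is varied in the direction of a vector field $v$ along $f$, the derivative of $f^*\omega$ is
\begin{equation}\label{eq:lin}
\mathcal{L}v=d\,f^*(v\hook\omega)+3f^*(v\hook\psi).
\end{equation}

Let $U,V$ be independent vectors with $\omega(U,V)=0$. Then $G(U,V)$ and $JG(U,V)$ form an orthogonal basis of the orthogonal complement of $U,V,JU,JV$. Hence $\omega$ and $\psi$ vanish on the span of $U,V,W$ if and only if
\begin{equation}\label{eq:third}
W=aU+bV+c\,JG(U,V),
\end{equation}
and then $\chi(U,V,W)$ has the sign of $c$. In particular, $\chi$ orients every Lagrangian submanifold. A Lagrangian immersion $f$ of an oriented manifold is called \emph{oriented} if $f^*\chi>0$.

For a subspace $E$ of a tangent space of $M$, let $E^\omega$ be its $\omega$-orthogonal. We call a four-dimensional subspace $E$ \emph{definite} if $z\omega+\nu\hook\psi$ is non-degenerate on $E$ for every non-zero pair $(z,\nu)\in\R\times E^\omega$. This is an open condition on $E$.

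\begin{lemma}\label{lem:definite}
Every $J$-invariant four-dimensional subspace is definite. If $E$ is definite, $\nu_1,\nu_2$ is a basis of $E^\omega$ and $0\neq v\in E$, then
\[
w\mapsto\big(\omega(v,w),\ \psi(\nu_1,v,w),\ \psi(\nu_2,v,w)\big)
\]
induces an isomorphism $E/\R v\to\R^3$.
\end{lemma}
\begin{proof}
Let $E$ be $J$-invariant and $\nu\in E^\omega=E^\perp$. By \eqref{eq:G}, the skew-symmetric operator $I=G(\nu,\cdot)$ preserves $E$, anticommutes with $J$ and has square $-|\nu|^2$ on $E$. So $(zJ+I)^2=-(z^2+|\nu|^2)$ on $E$, which proves the first claim. For the second, the three linear forms vanish on $v$, and they are independent by definiteness.
\end{proof}

\subsection{Formal immersions}

A \emph{formal totally real immersion} of a surface $\Sigma$ is a continuous, fibrewise linear and injective map $F:T\Sigma\to TM$ with $F^*\omega=0$. A \emph{formal Lagrangian immersion} of an oriented three-manifold $L$ is such a map $F:TL\to TM$ with $F^*\omega=0$, $F^*\psi=0$ and $F^*\chi>0$. The map to $M$ covered by $F$ is its \emph{base map} $f$. We call $F$ \emph{holonomic} where $f$ is smooth and $F=df$. Formal immersions are the sections of a fibre bundle over the source, so their homotopies can be extended from subcomplexes. They carry the compact-open topology, whereas smooth maps carry the $C^\infty$ topology on compact sets.

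\begin{lemma}\label{lem:formal}
Suppose that the source is a surface or an open oriented three-manifold. Every continuous map to $M$ is the base map of a formal immersion, which may be prescribed near a compact domain. Two formal immersions are homotopic if and only if their base maps are.
\end{lemma}
\begin{proof}
By the Gram--Schmidt process, the space of independent pairs $U,V\in T_yM$ with $\omega(U,V)=0$ is homotopy equivalent to the space $\SU(3)$ of unitary two-frames. By \eqref{eq:third}, a third vector is a contractible choice. So the formal immersions over a given base map are the sections of a bundle with two-connected fibre. The source has dimension at most three and the homotopy type of a two-complex, so the claims follow from obstruction theory and homotopy lifting.
\end{proof}

All \emph{families} are continuous and are parametrised by the closed unit ball $P\subset\R^m$, $m\ge0$. The word \emph{near} refers to a neighbourhood that does not depend on $p\in P$. Where a family is holonomic, its base maps are understood to be continuous in $p$ for the $C^\infty$ topology. To prove that $f\mapsto df$ is a weak homotopy equivalence, it suffices to deform every formal family that is holonomic for $p$ near $\partial P$ to a holonomic family, keeping it fixed on $\partial P$. We fix a proper embedding of $M$ in a Euclidean space. It is used to measure $C^r$ distances and, with a tubular retraction, to interpolate between nearby maps.

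%%%%%%%%%%%%%%%%%%%%%%
\section{Intermezzo: two theorems of Gromov}\label{sec:gromov}
%%%%%%%%%%%%%%%%%%%%%%

Let $\mathcal R\subset J^1(X,Y)$ be an open set of one-jets. A formal solution is a continuous section with values in $\mathcal R$. Fix points $x\in X$ and $y\in Y$, a hyperplane $H\subset T_xX$ and a linear map $H\to T_yY$. The extensions of this map to $T_xX$ form an affine space. The relation $\mathcal R$ is \emph{ample} if, for each such affine space, every path component of its intersection with $\mathcal R$ has the whole space as its convex hull. An empty intersection is allowed.

\begin{theorem}[{\cite{Gro}, \cite[Theorems 7.2.1 and 18.4.1]{EM}}]\label{thm:gromov}
Let $D\subset X$ be a compact polyhedron and let $Z\subset X$ be closed. Assume that
\begin{enumerate}[(i)]
\item $\mathcal R$ is invariant under diffeomorphisms of $X$ and $D$ has positive codimension, or
\item $\mathcal R$ is ample.
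\end{enumerate}
Consider a family of formal solutions near $D$ that is holonomic near $Z$ and for $p$ near $\partial P$. Near $D$, it is homotopic through formal solutions to a holonomic family. The homotopy can be chosen constant near $Z$ and for $p$ near $\partial P$, and such that the base maps move arbitrarily little in $C^0$.
\end{theorem}

If the given holonomic data are smooth in $p$, the resulting family can be chosen smooth in $p$.

%%%%%%%%%%%%%%%%%%%%%%
\section{Totally real surfaces}\label{sec:surfaces}
%%%%%%%%%%%%%%%%%%%%%%

This section is devoted to the following classification.

\begin{theorem}\label{thm:surfaces}
Let $\Sigma$ be a closed surface, orientable or not.
\begin{enumerate}[(a)]
\item The map $f\mapsto df$ is a weak homotopy equivalence from the space of totally real immersions $\Sigma\to M$ to the space of formal ones.
\item Every continuous map $\Sigma\to M$ is a uniform limit of totally real embeddings.
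\item Two totally real immersions (embeddings) are joined by a path of totally real immersions (embeddings) if and only if they are homotopic as continuous maps.
\end{enumerate}
\end{theorem}

Maps from a closed connected oriented surface to $\CP^3$ are classified by their degree, which gives the next statement.

\begin{corollary}\label{cor:CP3}
Nearly K\"ahler $\CP^3$ contains an embedded closed connected oriented totally real surface of every genus and every degree. It is unique up to totally real isotopy.
\end{corollary}

The main step is local.

\begin{proposition}\label{prop:disc}
Let $\Sigma$ be any surface, $D\subset\Sigma$ a compact disc in a coordinate chart, and $Z\subset\Sigma$ a closed set. Let $F_p$ be a family of formal totally real immersions that is holonomic near $Z$ and for $p$ near $\partial P$. Then $F_p$ is homotopic to a family that is holonomic near $Z\cup D$. The homotopy is constant near $Z$ and for $p$ near $\partial P$, and it moves the base maps arbitrarily little.
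\end{proposition}
\begin{proof}
It is enough to construct the homotopy near $D$, since its time parameter can then be cut off. We regard $D$ as a subset of $\R^2\subset\R^4$ and write $\iota:\R^2\to\R^4$ for the inclusion. We omit $p$ from the notation, and all estimates are uniform in $p$. The \emph{fixed region} consists of the pairs $(x,p)$ with $x$ near $Z$ or $p$ near $\partial P$. For a two-form $\beta$ and a linear map $\Lambda$ defined on $\R^2$, we write $\beta(\Lambda)=\beta(\Lambda\partial_1,\Lambda\partial_2)$.

\emph{Step 1: a four-dimensional thickening.} Let $\mathcal O\subset J^1(\R^4,M)$ be the set of injective jets with definite image. It is open and invariant under diffeomorphisms. Put $U=F\partial_1$ and $V=F\partial_2$. Let $\Phi$ send the standard basis of $\R^4$ to $U,V,JU,JV$. By Lemma~\ref{lem:definite}, $\Phi$ takes values in $\mathcal O$. In the fixed region, it is the differential along $\R^2$ of the map
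\[
(x,s_3,s_4)\mapsto\exp_{f(x)}(s_3JU+s_4JV).
\]
So $\Phi$ extends to a formal solution of $\mathcal O$ near $D$ in $\R^4$ that is holonomic in the fixed region. Theorem~\ref{thm:gromov}(i) gives a neighbourhood $B$ of $D$ in $\R^4$, an immersion $b:B\to M$ with definite tangent spaces, and a homotopy $\Phi_\tau$ in $\mathcal O$ from $\Phi$ to $db$. We shrink $B$ when necessary, so that all data extend to a compact neighbourhood of it.

The forms $\Phi_\tau^*\omega$ on $\R^4$ are non-degenerate, so their isotropic two-frames form a fibre bundle. By homotopy lifting, there are injective maps $\Lambda_\tau(x):\R^2\to\R^4$ with $(\Phi_\tau^*\omega)(\Lambda_\tau)=0$, equal to $\iota$ for $\tau=0$ and in the fixed region. Then $\Phi_\tau\circ\Lambda_\tau$ is a homotopy of formal totally real immersions from $F$ to $db\circ\Lambda_1$.

Let $\nu_1,\nu_2$ be a smooth frame of $db(TB)^\omega$, and put
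\[
\omega_0=b^*\omega,\qquad \sigma_1=b^*(\nu_1\hook\psi),\qquad \sigma_2=b^*(\nu_2\hook\psi).
\]
Since $\omega_0(\Lambda_1)=0$, Lemma~\ref{lem:definite} shows that the linear form $\nu\mapsto\psi(\nu,db\,\Lambda_1\partial_1,db\,\Lambda_1\partial_2)$ is non-zero on the symplectic plane $db(TB)^\omega$. Take $\nu_1$ of minimal length with value $1$, take $\nu_2$ in the kernel with $\omega(\nu_1,\nu_2)=1$, then extend to $B$ and smooth. In this way we arrange that
\begin{equation}\label{eq:start}
\omega_0(\Lambda_1)=0,\qquad |\sigma_2(\Lambda_1)|<\tfrac14\sigma_1(\Lambda_1).
\end{equation}

\emph{Step 2: characteristics of a thin tube.} For small $\eps>0$, the map
\[
\Psi(q,\vartheta)=\exp_{b(q)}\big(\eps\sin\vartheta\,\nu_1+\eps(1-\cos\vartheta)\,\nu_2\big)
\]
is an immersion of $B\times\R$. Write $\Psi^*\omega=\beta+d\vartheta\wedge\lambda$, where $\beta$ and $\lambda$ do not involve $d\vartheta$. Then $\beta=\omega_0+O(\eps)$. Moreover $\lambda=O(\eps^2)$, because $\nu_1$ and $\nu_2$ are $\omega$-orthogonal to $db(TB)$. These estimates also hold for derivatives. The kernel of $\Psi^*\omega$ is therefore spanned by $\partial_\vartheta+Y$, where $Y$ is tangent to $B$, solves $Y\hook\beta=-\lambda$, and is $O(\eps^2)$.

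For $|u|\le\pi$, let $\Gamma(q,u)$ be the image under $\Psi$ of the point reached from $(q,0)$ by the flow of $\partial_\vartheta+Y$ at time $u$. Then $\Gamma$ is an immersion with $\Gamma(q,0)=b(q)$, and
\[
\partial_q\Gamma=db+O(\eps),\qquad \partial_u\Gamma=\eps(\cos u\,\nu_1+\sin u\,\nu_2)+O(\eps^2).
\]
As $\partial_u$ lies in the kernel of $\Gamma^*\omega$, this form is a family $\omega_u$ of two-forms on $B$, starting at $\omega_0$. By \eqref{eq:domega},
\begin{equation}\label{eq:rotate}
\partial_u\omega_u=3\,\partial_u\hook\Gamma^*\psi=3\eps(\cos u\,\sigma_1+\sin u\,\sigma_2)+O(\eps^2).
\end{equation}

For a linear map $\Lambda:\R^2\to T_qB$, define
\[
\zeta=\sigma_1(\Lambda)+i\sigma_2(\Lambda),\qquad \ell=\frac{\omega_0(\Lambda)}{3\eps}+\sigma_2(\Lambda).
\]
Let $\mathcal R$ be the open set of those $\Lambda$ for which $(\zeta,\ell)$ lies in the cone
\[
\mathcal C=\big\{\zeta\neq0,\ |\arg\zeta|<\tfrac{3\pi}{4},\ |\ell|<\tfrac14|\zeta|\big\}\subset\mathbb{C}\times\R .
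\]
Elements of $\mathcal R$ are injective and satisfy $|\omega_0(\Lambda)|\le4\eps|\zeta|$. By Lemma~\ref{lem:definite} and compactness, they therefore satisfy $|\Lambda\partial_1\wedge\Lambda\partial_2|\le C|\zeta|$, with $C$ independent of $\eps$. So on $\mathcal R$ equation \eqref{eq:rotate} gives
\[
\frac{\omega_u(\Lambda)}{3\eps}=\ell+|\zeta|\big(\sin(u-\arg\zeta)+O(\eps)\big),\qquad
\frac{\partial_u\omega_u(\Lambda)}{3\eps}=|\zeta|\big(\cos(u-\arg\zeta)+O(\eps)\big).
\]
We now fix $\eps$ sufficiently small. On the interval $|u-\arg\zeta|\le\pi/4$, the function $\omega_u(\Lambda)$ has positive derivative and changes sign. It has a unique zero $u(\Lambda)$ there, which is a smooth function on $\mathcal R$ with values in $(-\pi,\pi)$. By \eqref{eq:start}, we have $\Lambda_1\in\mathcal R$ and $u(\Lambda_1)=0$.

\emph{Step 3: ampleness.} The cone $\mathcal C$ is path connected. It contains the six vectors with $\zeta^3=1$ and $\ell=\pm1/5$, so its convex hull is $\mathbb{C}\times\R$. Prescribe the value $v$ of $\Lambda$ on one non-zero vector of $\R^2$, and let its value $w$ on a second vector vary. If $v=0$, we never meet $\mathcal R$. If $v\neq0$, the linear map $w\mapsto(\zeta,\ell)$ is onto, by Lemma~\ref{lem:definite}. The preimage of $\mathcal C$ is then path connected and has convex hull $T_qB$. Hence $\mathcal R$ is ample.

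Since $\mathcal R$ depends on $p$, we view it as a relation for maps $(x,p)\mapsto k(x,p)\in B$ that constrains only the derivative in $x$. We extend it past $\partial P$ by radial retraction. It is still open and ample: a hyperplane either contains the $x$-plane, and then the intersection is empty or everything, or it meets the $x$-plane in a line, which is the case just treated. The jet $(\Lambda_1,0)$ over the map $(x,p)\mapsto x$ is a formal solution, holonomic in the fixed region. Theorem~\ref{thm:gromov}(ii) gives a homotopy $\Lambda'_\tau$ in $\mathcal R$, with base maps $k_\tau$ close to the inclusion, from $\Lambda_1$ to the $x$-derivative $dk$ of a smooth map $k=k_1$.

\emph{Step 4: lifting.} Define
\[
f'(x)=\Gamma\big(k(x),u(dk_x)\big).
\]
This is an immersion, and $(f'^*\omega)(\partial_1,\partial_2)=\omega_{u(dk)}(dk)=0$. Likewise, the maps $d\Gamma\circ(\Lambda'_\tau,0)$, taken at the points $(k_\tau,u(\Lambda'_\tau))$, are formal totally real immersions. They join $db\circ\Lambda_1$ to $d\Gamma\circ(dk,0)$. Since $\partial_u$ is in the kernel of $\Gamma^*\omega$, the path $d\Gamma\circ\big(dk,\tau\,d(u(dk))\big)$ continues this homotopy to $df'$. In the fixed region we have $k_\tau(x)=x$ and $u=0$, so nothing moves there. Finally, $\Gamma$ is within $O(\eps)$ of $b$, so the base maps move as little as we please.
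\end{proof}

To pass from immersions to embeddings we need general position among totally real maps.

\begin{lemma}\label{lem:generic}
Let $f:\Sigma\to M$ be a totally real immersion, $K\subset K'\subset\Sigma$ compact sets, and $A\subset M$ a compact submanifold with boundary of dimension at most three. There is an arbitrarily $C^\infty$-small totally real deformation $f'$ of $f$, supported in a given neighbourhood of $K$, such that
\[
f'(K)\cap A=\emptyset,\qquad f'(x)\neq f'(y)\quad\text{for } x\in K,\ y\in K'\setminus\{x\}.
\]
If $\Sigma$ is closed, a smooth path of totally real immersions between two embeddings can be perturbed, with fixed ends, to a path of totally real embeddings.
\end{lemma}
\begin{proof}
Let $U,V$ be a local orthonormal frame. By \eqref{eq:lin}, $\mathcal L(\lambda G(U,V))$ is $3\lambda$ times the area form. Given $x\in\Sigma$, choose a field $v$ along $f$ with small support, with any prescribed value at $x$, and with $(\mathcal Lv)_x=0$. This is possible because $f^*(v\hook\omega)$ can be any one-form. Subtracting a multiple of $G(U,V)$, we obtain $\mathcal Lv=0$ everywhere without changing $v(x)$.

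Let $v_1,\dots,v_n$ be such fields. We claim that there is a smooth family of totally real immersions $f_a$, for small $a\in\R^n$, with $f_0=f$ and $\partial_{a_i}f_a|_{a=0}=v_i$, which equals $f$ outside the supports of the $v_i$. Let $E\to\Sigma$ be the bundle spanned by $JU$, $JV$ and $G(U,V)$, and consider
\[
\Psi_a:E\to M,\qquad \Psi_a(x,w)=\exp_{f(x)}\Big(\sum a_iv_i(x)+w\Big).
\]
Near the zero section, $\Psi_a$ is an immersed hypersurface, so $\Psi_a^*\omega$ has a one-dimensional kernel. For $a=0$ and $w=0$ it is spanned by $G(U,V)$. Parametrise the images of the kernel curves issuing from the zero section locally as $\Gamma_a(x,u)$. Then $\Gamma_a^*\omega=h(a,x,u)\,dx_1\wedge dx_2$, where $h(0,x,0)=0$ and, by \eqref{eq:domega}, $\partial_uh(0,x,0)\neq0$. So $h=0$ has a unique small solution $u(a,x)$, and $f_a(x)=\Gamma_a(x,u(a,x))$ is globally defined and totally real. The function $u$ vanishes outside the supports. Also $\partial_{a_i}u=0$ at $a=0$, because $\mathcal Lv_i=0$. This proves the claim.

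Pairs $(x,y)$ close to the diagonal remain separated, since $f$ is an immersion. The remaining pairs in $K\times K'$ lie in a compact set off the diagonal. So finitely many fields can be chosen such that, for each of these pairs, the fields vanishing near $y$ span $T_{f(x)}M$ at $x$, and such that the fields span $T_{f(x)}M$ at every $x\in K$. As $2+2<6$ and $2+3<6$, Sard's theorem shows that almost every small $a$ has the required properties. For a path we include the parameter as an extra variable, use fields that vanish near its ends, and note that $2+2+1<6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Cover $\Sigma$ by discs $D_1,\dots,D_n$, and apply Proposition~\ref{prop:disc} successively to $D_i$ with $Z=D_1\cup\dots\cup D_{i-1}$. This proves (a). Together with Lemma~\ref{lem:formal}, it also proves (b) and (c) for immersions. The constructions in Proposition~\ref{prop:disc} preserve smooth dependence on $p$, so the path in (c) can be taken smooth. Lemma~\ref{lem:generic} then gives the statements about embeddings.
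\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{From totally real surfaces to Lagrangian submanifolds}\label{sec:thickening}
%%%%%%%%%%%%%%%%%%%%%%

The surfaces found above are only smooth, so they need not lie in any Lagrangian submanifold. We first solve the Cauchy problem to infinite order, and then remove the error. A tensor is called \emph{flat} on a set if it vanishes there with all its derivatives.

\subsection{The formal Cauchy problem}

We use coordinates $(x,y,t)$ on $\R^3$. The next equation is a version, with a free choice of parametrisation, of Joyce's evolution equation for special Lagrangians \cite{Joy}:
\begin{equation}\label{eq:evolution}
f_t=af_x+bf_y+c\,JG(f_x,f_y),\qquad c>0 .
\end{equation}
By \eqref{eq:third}, every oriented Lagrangian immersion solves it for unique functions $a,b,c$.

\begin{lemma}\label{lem:cauchy}
Let $e$ be a totally real immersion defined near a compact set $C\subset\{t=0\}$, and let $a$, $b$ and $c>0$ be smooth functions near $C$ in $\R^3$. Near $C$ there is an immersion $f$ that extends $e$ and solves \eqref{eq:evolution} up to an error that is flat on $\{t=0\}$. Its Taylor series in $t$ is locally determined by the data. On $\{t=0\}$, the form $f^*\omega$ is flat and $f^*\chi>0$. The same holds for families.
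\end{lemma}
\begin{proof}
Equation \eqref{eq:evolution} determines the derivatives $\partial_t^jf$ at $t=0$ recursively. Borel's lemma, applied uniformly in $p$, realises them by a smooth map. By \eqref{eq:third}, $f$ is an immersion with $f^*\chi>0$ at $t=0$. Put $h=\omega(f_x,f_y)$. Since $\psi$ and $\chi$ are alternating, we have, modulo flat terms,
\[
\omega(f_t,f_x)=-bh,\qquad \omega(f_t,f_y)=ah,\qquad \psi(f_t,f_x,f_y)=0 .
\]
So \eqref{eq:domega} reads $h_t=(ah)_x+(bh)_y$ modulo flat terms. As $h=0$ for $t=0$, all Taylor coefficients of $h$ vanish.
\end{proof}

\subsection{Removing a flat error}

\begin{lemma}\label{lem:correct}
Let $K$ be a compact subset of an oriented three-manifold without closed components. Let $f_p$ be a family of immersions defined near $K$, such that $f_p^*\omega$ is flat and $f_p^*\chi>0$ on $K$. There is a compact neighbourhood $\Omega$ of $K$ with the following property. For all $r\geq2$ and $\eta>0$ there is a homotopy of $C^r$ maps $f_{p,s}:\Omega\to M$, $s\in[0,1]$, such that
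\begin{enumerate}[(i)]
\item $f_{p,0}=f_p$ and $\|f_{p,s}-f_p\|_{C^r(\Omega)}<\eta$;
\item near $K$, the $f_{p,s}$ form a family of smooth maps with $f_{p,s}^*\omega=(1-s)f_p^*\omega$;
\item $f_{p,s}=f_p$ for every $p$ such that $f_p$ is Lagrangian on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
We again omit $p$. Choose a domain $\Omega$, with $K$ in its interior, on which $f^*\chi=\mu\,\mathrm{vol}_{f^*g}$ with $\mu>0$. Let $N$ be the double of $\Omega$. It is closed and oriented, and $N\setminus\Omega$ meets each of its components. Extend the metric $\mu^2f^*g$ to $N$, continuously in $p$, and let $*$ be its Hodge star.

For a one-form $\alpha$, let $\alpha^\sharp$ be its dual for $f^*g$. On $\Omega$, put
\[
v=-J\,df(\alpha^\sharp),\qquad f_\alpha=\exp_fv .
\]
Then $f^*(v\hook\omega)=\alpha$ and $f^*(v\hook\psi)=\alpha^\sharp\hook f^*\chi=*\alpha$. These identities hold although $f$ is not Lagrangian. So \eqref{eq:lin} gives
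\[
f_\alpha^*\omega=f^*\omega+T\alpha+Q(\alpha),\qquad T\alpha=d\alpha+3*\alpha,
\]
where $Q$ vanishes to second order at $\alpha=0$. For Lagrangian $f$, the operator $T$ is the deformation operator of \cite{SS,LS}.

Fix $k\geq r+2$ and consider the Hilbert spaces
\[
\mathcal X=H^{k+1}(\Lambda^1N),\qquad \mathcal Y=\{\beta\in H^k(\Lambda^2N)\mid d\beta\in H^k\}.
\]
Both $f_\alpha^*\omega$ and its differential $3f_\alpha^*\psi$ are first-order expressions in $\alpha$, and $H^k$ is an algebra. Let $\kappa$ be a cut-off function supported in the interior of $\Omega$ and equal to $1$ near $K$. Then $\kappa Q$ is a smooth map from a neighbourhood of $0$ in $\mathcal X$ to $\mathcal Y$. It vanishes at $0$ together with its derivative.

We determine the range of $T:\mathcal X\to\mathcal Y$. Given $\beta\in\mathcal Y$, write $*\beta=d\phi+\gamma_0$ with $\gamma_0\in H^k$ coclosed. Then $\Delta\phi=\pm*d\beta\in H^k$, so $d\phi\in\mathcal X$, and $T(d\phi/3)=*d\phi$. On coclosed one-forms, $*d$ is self-adjoint with discrete spectrum, and its resolvent gains one derivative. Hence $\beta$ is in the range of $T$ if and only if $\int_N\beta\wedge\gamma=0$ for all $\gamma$ in the finite-dimensional space $\{*d\gamma=-3\gamma\}$.

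Such a form $\gamma$ satisfies $\Delta\gamma=9\gamma$. By Aronszajn's unique continuation theorem \cite{Aro}, it is zero if it vanishes on $N\setminus\Omega$. As in the linear Runge theorem of Malgrange \cite{Mal}, it follows that there are smooth two-forms $\rho_1,\dots,\rho_n$, supported in $N\setminus\Omega$, such that
\[
\mathcal X\oplus\R^n\to\mathcal Y,\qquad (\alpha,c)\mapsto T\alpha+\sum c_i\rho_i
\]
is onto. Surjectivity is an open condition and $P$ is compact, so one finite set of forms serves for all $p$. The right inverses of minimal norm depend continuously on $p$.

Let $\theta_\delta$ be a cut-off function equal to $1$ near $K$ and supported within distance $\delta$ of $K$, with $|\nabla^j\theta_\delta|\le C_j\delta^{-j}$. Since $f^*\omega$ is flat on $K$, we have $\theta_\delta f^*\omega\to0$ in $\mathcal Y$ as $\delta\to0$, uniformly in $p$. For small $\delta$, the contraction principle solves
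\[
T\alpha+\sum c_i\rho_i+\kappa Q(\alpha)=-s\,\theta_\delta f^*\omega
\]
with $(\alpha,c)$ in the image of the right inverse. The solution is continuous in $(p,s)$, tends to zero with $\delta$, and vanishes when the right-hand side does. With $f_{p,s}=f_\alpha$ we obtain (i) and (iii).

On the open neighbourhood of $K$ where $\kappa=\theta_\delta=1$, we have
\[
f_\alpha^*\omega=(1-s)f^*\omega,\qquad f_\alpha^*\psi=(1-s)f^*\psi .
\]
The linearisation of this first-order system at $\alpha=0$ is $(T\alpha,\,d*\alpha)$, which has injective symbol. Since $\alpha$ is of class $C^3$ and is $C^1$-small, the system is elliptic at $\alpha$. Interior regularity shows that $\alpha$ is smooth there, with local bounds on all derivatives that are uniform in $(p,s)$. This gives (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Lagrangian immersions of open three-manifolds}\label{sec:lag}
%%%%%%%%%%%%%%%%%%%%%%

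We can now prove the main result on Lagrangian submanifolds.

\begin{theorem}\label{thm:lag}
Let $L$ be a connected, oriented, non-compact three-manifold without boundary.
\begin{enumerate}[(a)]
\item The map $f\mapsto df$ is a weak homotopy equivalence from the space of oriented Lagrangian immersions $L\to M$ to the space of formal ones. In particular, the path components of the first space correspond bijectively to the homotopy classes of maps $L\to M$.
\item Let $A\subset L$ be a compact domain with smooth boundary, possibly empty, such that no component of $L\setminus A$ is relatively compact. Let $f:L\to M$ be continuous, and an oriented Lagrangian immersion near $A$. Then $f$ is homotopic to an oriented Lagrangian immersion of $L$ that is arbitrarily $C^r$-close to $f$ on $A$, for any given $r$. This immersion can be chosen to have dense image and, if $f|_A$ is injective, also to be injective.
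\end{enumerate}
\end{theorem}

The proof adds one handle at a time. The core of a handle of index at most two lies in a surface, to which Proposition~\ref{prop:disc} applies.

\begin{proposition}\label{prop:handle}
Let $A\subset A'$ be compact domains in $L$, where $A'$ is obtained from $A$ by adding a collar and one handle of index $j\le2$. Let $F_p$ be a family of formal Lagrangian immersions of $L$, with base maps $f_p$, that is holonomic near $A$ and for $p$ near $\partial P$. Given $r$ and $\eta>0$, there is a homotopy from $F_p$ to a family that is holonomic near $A'$. The homotopy is constant for $p$ near $\partial P$. It is holonomic near $A$, and its base maps stay within $\eta$ of $f_p$ in $C^r(A)$.

If $P$ is a point, the following can also be arranged. The final map is injective on $A'$ if $f$ is injective on $A$. If $j=0$, the image of $A'$ comes within $\eta$ of a given point of $M$.
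\end{proposition}
\begin{proof}
Take positive coordinates $(z,w)\in\R^j\times\R^{3-j}$ on a convex neighbourhood $W$ of the core $C=\{|z|\le1,\ w=0\}$, with $A\cap W=\{|z|\ge1\}\cap W$. We also write these coordinates as $(x,y,t)$. Since $j\le2$, the core lies in the surface $S=W\cap\{t=0\}$. Put $W_s=W\cap\{|z|\ge1-s\}$ and $K=A\cup C$. For $\delta$ small and $W$ thin, $F_p$ is holonomic near $W_{3\delta}$. If $j=0$, this set is empty.

\emph{Step 1: the core.} Apply Proposition~\ref{prop:disc} to $F_p|_{TS}$, with a disc containing $C$ and with $Z=S\cap W_{3\delta}$. We obtain totally real immersions $e_p$ near $C$ in $S$. They agree with $f_p$ on $W_{3\delta}$ and for $p$ near $\partial P$.

By \eqref{eq:third}, the vector $F_p\partial_t$ is described in terms of $F_p\partial_x$ and $F_p\partial_y$ by continuous functions $a$, $b$ and $c>0$ on $W$. They are smooth where $F_p$ is holonomic. Choose smooth functions $\tilde a$, $\tilde b$ and $\tilde c>0$ that agree with them on $W_{2\delta}$ and for $p$ near $\partial P$. With these coefficients, Lemma~\ref{lem:cauchy} extends $e_p$ off $S$.

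On $W_{2\delta}$ and for $p$ near $\partial P$, the map $f_p$ solves the same Cauchy problem, so it has the same Taylor series along $S$ as the extension. We interpolate between the two by a cut-off function of $(z,p)$, which does not change that series. This gives immersions $f'_p$ defined near $K$. They equal $f_p$ near $A$, on $W_\delta$ and for $p$ near $\partial P$. Moreover, $f_p'^*\omega$ is flat and $f_p'^*\chi>0$ on $K$.

\emph{Step 2: the correction.} Lemma~\ref{lem:correct} gives a $C^r$-small homotopy $f'_{p,s}$, constant for $p$ near $\partial P$. It is Lagrangian near $A$ for all $s$, and near $K$ for $s=1$.

We turn this into a homotopy of formal Lagrangian immersions of $L$. Along $C$, use the homotopy from Proposition~\ref{prop:disc} on $TS$, and define the image of $\partial_t$ by \eqref{eq:third} with coefficients moving linearly from $(a,b,c)$ to $(\tilde a,\tilde b,\tilde c)$. This joins $F_p$ to $df'_p$ along $C$, and it is constant near $A$. Continue with $df'_{p,s}$, which is formally Lagrangian along $C$ and near $A$ by Lemma~\ref{lem:correct}(ii). We now have a homotopy over the union of $C$ and a small closed neighbourhood of $A$. Extend it to $L$, keeping it constant for $p$ near $\partial P$. The final family agrees with $df'_{p,1}$ on that union. A further homotopy, fixed on the union and for $p$ near $\partial P$, makes the two agree on a neighbourhood $O$ of $K$. Call the resulting family $F'_p$.

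\emph{Step 3: compression.} The domain $A'$ is a regular neighbourhood of $K$. So there is a diffeotopy $\varphi_\tau$ of $L$, starting at the identity and fixed near $A$ and on $C$, with $\varphi_1(A')\subset O$. Choose $\rho:P\to[0,1]$ that vanishes near $\partial P$ and is less than $1$ only where $F'_p$ is holonomic on all of $L$. The homotopy $F'_p\circ d\varphi_{\tau\rho(p)}$ ends at a family that is holonomic near $A'$. This proves the first part.

Now let $P$ be a point. If $j=0$, we first deform $F$ near the point $C$ so that its base map sends $C$ to the given point of $M$. The later steps move the image of $C$ arbitrarily little.

If $f|_A$ is injective, take $\delta$ so small that $f$ is injective on $A\cup(C\cap W_{3\delta})$. In Step 1, perturb $e$ by Lemma~\ref{lem:generic}, using the compact sets $C\cap\{|z|\le1-3\delta\}\subset C$ and the submanifold $f(A)$, with support outside $W_{2\delta}$. For a small perturbation, $f'$ is injective on $K$. Being an immersion, it is then an embedding near $K$, and so is the $C^1$-close map $f'_1$. We choose $O$ inside this neighbourhood.
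\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
For (a) we put $A=\emptyset$ and start from a formal family that is holonomic for $p$ near $\partial P$. For (b) we take $P$ to be a point and use Lemma~\ref{lem:formal} to cover $f$ by a formal immersion that is holonomic near $A$.

No component of $L\setminus A$ is relatively compact, so the handles of index three can be cancelled, as in \cite[Lemma 1.1]{Phi}. Hence there is an exhaustion $A=A_0\subset A_1\subset\cdots$ of $L$ in which each $A_{i+1}$ arises from $A_i$ by adding a collar and one handle of index at most two. By inserting cancelling pairs of handles of index zero and one, we may assume that there are infinitely many handles of index zero.

Apply Proposition~\ref{prop:handle} to each pair $A_i\subset A_{i+1}$ in turn, with $r+i+1$ derivatives and an error $\eta_i$. Run the $i$-th homotopy during the time interval $[1-2^{-i},1-2^{-i-1}]$. Immersions of the compact domain $A_i$ are $C^1$-open, and so are embeddings. We choose each $\eta_i<2^{-i}$ so small that, for every $i$, the sum of all later errors preserves these properties on $A_i$, and so that the total error is as small as required.

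On each $A_i$, the homotopy is holonomic from some time on, and it converges in every $C^k$ norm as the time tends to $1$, uniformly in $p$. It therefore extends continuously to time $1$ and ends at a family of oriented Lagrangian immersions of $L$. It is constant on $\partial P$. Together with Lemma~\ref{lem:formal}, this proves (a).

In (b), the limit approximates $f$ on $A$. If $f|_A$ is injective, the limit is injective on every $A_i$, and hence on $L$. Finally, we use the handles of index zero to approach the terms of a dense sequence in $M$. The errors tend to zero, so the image is dense.
\end{proof}

\begin{corollary}\label{cor:lag}
\begin{enumerate}[(a)]
\item Every compact connected orientable three-manifold with non-empty boundary has a Lagrangian embedding into every non-empty open subset of $M$.
\item For $L$ as in Theorem~\ref{thm:lag}, the space of oriented Lagrangian immersions $L\to\sphere{6}$ is weakly homotopy equivalent to the space of maps $L\to G_2$, and it is path connected. For nearly K\"ahler $\CP^3$, its path components correspond to the elements of $H^2(L;\Z)$.
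\item A closed connected oriented totally real surface in $M$ can be deformed, through totally real immersions, to the boundary of a compact immersed Lagrangian submanifold if and only if it is null-homologous.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), add an open collar to the boundary and apply Theorem~\ref{thm:lag}(b), with $M$ replaced by a connected open subset. For (b), recall that $L$ is parallelisable and has the homotopy type of a two-complex. The group $G_2$ acts simply transitively on the orthonormal pairs $U,V$ tangent to $\sphere{6}$ with $\omega(U,V)=0$. So the claims follow from Theorem~\ref{thm:lag}(a) and \eqref{eq:third}.

In (c) the condition is clearly necessary. Conversely, oriented bordism agrees with integral homology in degree two, so a null-homologous map extends to a compact connected oriented three-manifold. By Theorem~\ref{thm:lag}, the extension is homotopic to a Lagrangian immersion. Its boundary is totally real and homotopic to the given surface, so Theorem~\ref{thm:surfaces}(c) applies.
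\end{proof}

\begin{remark}
The cone over a Lagrangian submanifold is coassociative \cite{LS}. Hence, for every open orientable three-manifold $L$, the product $\R_+\times L$ is an injectively immersed coassociative cone in $\R^7$, and in every other $G_2$-cone.
\end{remark}

\begin{remark}\label{rem:closed}
Theorem~\ref{thm:lag} is false for closed $L$. Take for $M$ a small convex geodesic ball. Formal Lagrangian immersions $L\to M$ exist, because $L$ is parallelisable. Genuine ones do not, because they would be minimal and the squared distance to the centre is strictly convex. The question of which closed three-manifolds are Lagrangian in a given compact nearly K\"ahler six-manifold is not decided here. Corollary~\ref{cor:lag}(a) shows that any obstruction disappears when a single ball is removed.
\end{remark}

\end{document}
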